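\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the duality theorem]{A short proof of the duality theorem\\ for algebras of multipliers on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(\mathcal H)$ be the closure of the polynomials in the multiplier algebra of a
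regular unitarily invariant space on the ball. Davidson and Hartz proved that
$A(\mathcal H)^*$ is, completely isometrically, the $\ell^1$-sum of the predual of the
multiplier algebra and the space of totally singular measures. We give a short proof
from first principles, which needs neither the classical theory of Henkin measures nor
dilation theory. The main step is a direct argument that Henkin measures form a band.
The sharp peak interpolation theorem and the Pick and peak interpolation theorem then
follow by convexity.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Rudin \cite{Rudin56} and Carleson \cite{Carleson57}, a continuous
function on a compact Lebesgue null subset of the circle extends, with the same norm,
to a function in the disc algebra. Bishop \cite{Bishop62} showed that this is a
consequence of the F.\ and M.\ Riesz theorem, and hence of the structure of the dual
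space. On the unit ball $\bB_d\subset\bC^d$, the corresponding structure is the outcome
of a long development due to Henkin, Valskii, Glicksberg, K\"onig, Seever, Cole and
Range, which occupies Chapter~9 of \cite{Rudin08}. Clou\^atre and Davidson \cite{CD16}
found an analogue for multipliers of the Drury--Arveson space, and Davidson and Hartz
\cite{DH} proved a theorem that contains all of these cases. Our purpose is to give an
elementary proof of their theorem.

Fix $d<\infty$ and write $S=\partial\bB_d$. Throughout, $\cH$ is a \emph{regular
unitarily invariant space}, that is, a Hilbert function space on $\bB_d$ with
reproducing kernel
\[
  \sum_{k=0}^\infty a_k\langle z,w\rangle^k,\qquad
  a_0=1,\quad a_k>0,\quad a_k/a_{k+1}\to1 .
\]
The Hardy, Bergman, Dirichlet and Drury--Arveson spaces are of this kind. Let
$\cM=\Mult(\cH)\subset B(\cH)$ be the multiplier algebra, let $\cM_*$ be the space of
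weak-$*$ continuous functionals on $\cM$, and let $A(\cH)$ be the norm closure of the
polynomials in $\cM$. Functions in $A(\cH)$ are continuous on $\ol{\bB_d}$, so every
complex Borel measure on $S$ acts on $A(\cH)$ by integration.

\begin{defn}
A functional on $A(\cH)$, or a measure on $S$, is \emph{Henkin} if it agrees on
$A(\cH)$ with an element of $\cM_*$. A measure on $S$ is \emph{totally singular} if it
is singular to each Henkin measure; these measures form a closed subspace $\TS$ of
$C(S)^*$. A Borel set $E\subset S$ is \emph{totally null} if $|\mu|(E)=0$ for each
Henkin measure $\mu$.
\end{defn}

All three notions depend on $\cH$. The main theorem of \cite{DH}, stated there as
Theorems 1.2 and 3.2, is the following.

\begin{thm}[Davidson--Hartz]\label{T:main}
The map
\[
  \cM_*\oplus_1\TS\to A(\cH)^*,\qquad
  (\omega,\nu)\mapsto\Big(f\mapsto\omega(f)+\int_S f\,d\nu\Big),
\]
is a completely isometric isomorphism.
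\end{thm}

The proof in \cite{DH} draws on three bodies of theory. First, it uses that Henkin
measures form a band. This was proved by Bickel, Hartz and M\textsuperscript{c}Carthy
\cite[Lemma 3.3]{BHM}, following \cite[Theorem 5.4]{CD16}, by a reduction to the ball
algebra. The reduction invokes Henkin's theorem, the Glicksberg--K\"onig--Seever
decomposition, Rainwater's lemma and Bishop's theorem. Second, it uses the description
of the Toeplitz $C^*$-algebra of $\cH$ by Guo, Hu and Xu \cite{GHX}. Third, it obtains
the matrix norms from the Haagerup--Paulsen--Wittstock dilation theorem, followed by
decomposition theorems for representations of $C^*$-algebras. Later work has placed the
subject in a wider framework, based on projections in second duals and noncommutative
measure theory; see Clou\^atre and Timko \cite{CT}, Clou\^atre and Hartz \cite{CH}, and
Blecher and Clou\^atre \cite{BC}.

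We keep the outline that Davidson and Hartz sketch for scalar functionals: extend the
functional to operators, split off a weak-$*$ continuous part, and decompose the
measure that remains. But we use none of the results just listed.

The main simplification is in the band property, proved in Section~\ref{S:band}. Let
$\mu$ be Henkin, and let $f\in L^\infty(|\mu|)$ be a weak-$*$ limit of polynomials that
tend to zero weak-$*$ in $\cM$. We need $f=0$. By the definition of a Henkin measure,
$f\mu$ annihilates the polynomials. A single Cauchy estimate shows that
$z^\alpha\bar z^\beta f$ is again a limit of polynomials. Hence $f^2\mu$ annihilates
every $z^\alpha\bar z^\beta$, and $f=0$. This argument treats all $\cH$ at once, so
Henkin's theorem for the ball algebra is a special case of it rather than an input.
In place of the Toeplitz $C^*$-algebra we use a one-line formula comparing $\cH$ with
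the Hardy space. In place of dilations we run the scalar argument on $M_n(A(\cH))$ and
apply Goldstine's theorem. The proof of Theorem~\ref{T:main} is complete at the end of
Section~\ref{S:dual}.

Davidson and Hartz apply their theorem to interpolation. In the last two sections we
show that their characterization of totally null sets \cite[Theorem 1.8]{DH} also
needs no further machinery.

\begin{thm}[Davidson--Hartz]\label{T:equiv}
For a non-empty compact set $E\subset S$, the following are equivalent.
\begin{enumerate}
\item[\normalfont(TN)] $E$ is totally null.
\item[\normalfont(PI)] Each non-zero $g\in C(E)$ extends to some $f\in A(\cH)$ with
  $\|f\|_{\cM}=\|g\|_\infty$ and $|f|<\|g\|_\infty$ on $\ol{\bB_d}\setminus E$.
\item[\normalfont(P)] Some $h\in A(\cH)$ satisfies $\|h\|_{\cM}=1$, $h|_E=1$ and
  $|h|<1$ on $\ol{\bB_d}\setminus E$.
\item[\normalfont(PPI)] For each finite $Z\subset\bB_d$, restriction is a quotient map
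  of $A(\cH)$ onto $\cM|_Z\oplus_\infty C(E)$, where $\cM|_Z$ has the quotient norm.
\end{enumerate}
They imply the matrix versions of {\normalfont(PI)} and {\normalfont(PPI)}. If some
non-empty set is totally null, they are also equivalent to
\begin{enumerate}
\item[\normalfont(I)] $A(\cH)|_E=C(E)$.
\end{enumerate}
\end{thm}

Other proofs of several of these implications, together with sharpenings, were obtained
in \cite{BC} from noncommutative peak interpolation theory.

\section{Preliminaries}

\subsection{Multipliers on the ball}\label{ss:mult}

The space $\cH$ consists of holomorphic functions. It is the orthogonal sum of the
spaces $\cP_k$ of homogeneous polynomials of degree $k$, and $\cP_k$ has reproducing
kernel $a_k\langle z,w\rangle^k$. For $F\in M_n(\cM)$, we write $\|F\|$ for the norm of
the multiplication operator $M_F$ on $\cH^n$. Testing $M_F^*$ on kernel functions gives
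three familiar facts \cite{AM02}: $\|F\|_\infty\le\|F\|$, evaluations at points of
$\bB_d$ are weak-$*$ continuous, and a bounded net in $M_n(\cM)$ converges weak-$*$ if
and only if it converges pointwise on $\bB_d$.

The rotations $F(e^{it}z)$ have the same norm as $F$. Averaging them against the
Fej\'er kernels gives matrix polynomials of norm at most $\|F\|$ that converge to $F$
weak-$*$. Therefore
\begin{equation}\label{E:fejer}
  \big\|\omega|_{M_n(A(\cH))}\big\|=\|\omega\|
  \qquad\text{for every weak-$*$ continuous $\omega\in M_n(\cM)^*$.}
\end{equation}
In particular, the Henkin functionals form a closed subspace of $A(\cH)^*$.

Let $H^2\subset L^2(S)$ be the Hardy space of the ball. For $G\in C(S,M_n)$, let $T_G$
be the Toeplitz operator on $(H^2)^n$, so that $\|T_G\|\le\|G\|_\infty$. The next lemma
is a routine weighted shift computation (compare \cite[Section 4]{GHX}). It is the only
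place where the limit $a_k/a_{k+1}\to1$ enters the argument directly.

\begin{lem}\label{L:hardy}
The polynomials belong to $\cM$, and there is a unitary $U:\cH^n\to(H^2)^n$ such that
$M_F-U^*T_FU$ is compact for every $F\in M_n(A(\cH))$.
\end{lem}

\begin{proof}
Working entrywise, we may take $n=1$. The kernel of $H^2$ is
$\sum b_k\langle z,w\rangle^k$ with $b_k=\binom{k+d-1}{k}$, so
$a_k\|p\|_{\cH}^2=b_k\|p\|_{H^2}^2$ for $p\in\cP_k$. Put $c_k=(b_k/a_k)^{1/2}$ and
$Up=c_kp$ for $p\in\cP_k$. Then $U$ is unitary and $c_{k+1}/c_k\to1$. For $f\in\cP_m$
we have
\[
  UM_fU^*-T_f=T_fD,\qquad\text{where } D|_{\cP_k}=(c_{k+m}/c_k-1)I .
\]
The operator $D$ is compact. Now take sums and norm limits.
\end{proof}

\subsection{Matrices of measures}\label{ss:measures}

A functional on $C(S,M_n)$ is a matrix of measures $\mu=[\mu_{ij}]$, acting by
$\mu(G)=\sum_{i,j}\int G_{ij}\,d\mu_{ij}$; we write $\|\mu\|$ for its norm as a
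functional. Any Borel function $G:S\to M_n$ with $\|G\|_\infty\le1$ is the limit, almost
everywhere for $\sum|\mu_{ij}|$, of continuous functions $G_k$. Dividing $G_k$ pointwise
by $\max(1,\|G_k(\cdot)\|)$, we may assume that $\|G_k\|_\infty\le 1$. Hence
\begin{equation}\label{E:borel}
  \|\mu\|=\sup\{|\mu(G)|: G\text{ Borel},\ \|G\|_\infty\le1\}.
\end{equation}
It follows that $\|\mu+\mu'\|=\|\mu\|+\|\mu'\|$ if $\mu$ and $\mu'$ are concentrated on
disjoint sets.

\subsection{Henkin functionals}

Call a sequence of polynomials a \emph{Montel sequence} if it is uniformly bounded on
$\bB_d$ and tends to zero pointwise there. By Montel's theorem, the sequence and its
derivatives then tend to zero locally uniformly. A Montel sequence that is bounded in
$\cM$ tends to zero weak-$*$. Such sequences detect Henkin functionals, as was observed
in \cite[Lemma 3.1]{BHM}.

\begin{lem}\label{L:test}
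If $\varphi\in A(\cH)^*$ is not Henkin, then $\varphi(p_k)\to1$ for some Montel sequence
$(p_k)$ that is bounded in $\cM$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, some $\Lambda\in A(\cH)^{**}$ annihilates the Henkin
functionals and has $\Lambda(\varphi)=1$. Let $(w_i)$ be dense in $\bB_d$. Evaluation at
$w_i$ is Henkin, so Goldstine's theorem gives polynomials $p_k$ with
$\|p_k\|\le\|\Lambda\|$, $|\varphi(p_k)-1|<1/k$ and $|p_k(w_i)|<1/k$ for $i\le k$.
By equicontinuity, $p_k\to0$ on all of $\bB_d$.
\end{proof}

\section{Henkin measures form a band}\label{S:band}

We first show that, asymptotically, a Montel sequence stays holomorphic when it is
multiplied by $\bar z_j$. The integral below, and the estimate for tangential
derivatives, come from Leibenson's solution of Gleason's problem
\cite[Section 6.6]{Rudin08}. The conclusion is a form of the tightness of the ball
algebra in the sense of Cole and Gamelin \cite{CG}; in the usual proof of Henkin's
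theorem \cite[Section 9.3]{Rudin08}, this role is played by estimates for the Cauchy
integral.

\begin{lem}\label{L:leib}
Let $(p_k)$ be a Montel sequence and let $u=z^\alpha\bar z^\beta$. Then there is a
Montel sequence $(q_k)$ such that $q_k-up_k\to0$ uniformly on $S$.
\end{lem}

\begin{proof}
By induction it is enough to treat $u=z_j$, which is trivial, and $u=\bar z_j$. Let
$C=\sup_k\|p_k\|_\infty$ and define polynomials
\[
  q_k(z)=\int_0^1(\partial_jp_k)(tz)\,dt .
\]
They tend to zero pointwise on $\bB_d$. Given $\zeta\in S$, write the $j$th basis vector
as $e_j=\bar\zeta_j\zeta+v$, where $v\perp\zeta$ and $|v|\le1$. Then
$(\partial_jp_k)(t\zeta)=\bar\zeta_j\frac{d}{dt}p_k(t\zeta)+p_k'(t\zeta)v$, so
\[
  q_k(\zeta)-\bar\zeta_jp_k(\zeta)=-\bar\zeta_jp_k(0)+\int_0^1p_k'(t\zeta)v\,dt .
\]
The point $t\zeta+\lambda v$ lies in $\bB_d$ whenever $|\lambda|<\sqrt{1-t^2}$. Cauchy's
estimate in $\lambda$ gives $|p_k'(t\zeta)v|\le C/\sqrt{1-t^2}$. Therefore
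\[
  \sup_S|q_k-\bar z_jp_k|\le|p_k(0)|+
  \int_0^1\min\Big\{\sup_{|z|\le t}\|p_k'(z)\|,\ \frac{C}{\sqrt{1-t^2}}\Big\}\,dt,
\]
which tends to zero by dominated convergence. In particular $(q_k)$ is uniformly bounded
on $S$, and hence on $\bB_d$.
\end{proof}

The lemma gives no control of the multiplier norm of $q_k$. The point of the next proof
is that none is needed, because the Henkin property is never applied to the sequence
$(q_k)$.

\begin{prop}\label{P:band}
If $\mu$ is Henkin and $g\in L^1(|\mu|)$, then $g\mu$ is Henkin.
\end{prop}

\begin{proof}
Otherwise Lemma~\ref{L:test} gives a Montel sequence $(p_k)$, bounded in $\cM$, with
$\int p_kg\,d\mu\to1$. After passing to a subsequence, $p_k\to f$ weak-$*$ in
$L^\infty(|\mu|)$, and $\int fg\,d\mu=1$. For each fixed polynomial $q$, the sequence
$(qp_k)$ tends to zero weak-$*$ in $\cM$. Since $\mu$ is Henkin,
\[
  \int qf\,d\mu=\lim_k\int qp_k\,d\mu=0 .
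\]
Now let $u=z^\alpha\bar z^\beta$ and take $(q_k)$ from Lemma~\ref{L:leib}. Then
\[
  \int uf^2\,d\mu=\lim_k\int up_kf\,d\mu=\lim_k\int q_kf\,d\mu=0 .
\]
By the Stone--Weierstrass theorem, $f^2\mu=0$. So $f=0$ almost everywhere for $|\mu|$,
which contradicts $\int fg\,d\mu=1$.
\end{proof}

The usual exhaustion argument now decomposes an arbitrary measure.

\begin{cor}\label{C:decomp}
Every measure $\mu$ on $S$ is the sum of a Henkin measure and a totally singular measure.
\end{cor}

\begin{proof}
Consider the Borel sets $B$ for which $1_B\mu$ is Henkin. By Proposition~\ref{P:band}
this family is closed under passing to Borel subsets. Since Henkin measures form a closed
subspace, it is therefore closed under countable unions. So it has a member $B$ for which
$|\mu|(B)$ is maximal. Let $\tau$ be Henkin. The part of $1_{S\setminus B}\mu$ that is
absolutely continuous with respect to $|\tau|$ has the form $1_{B'}\mu$ with
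$B'\subset S\setminus B$. It is Henkin by Proposition~\ref{P:band}, so it is zero by
maximality. Thus $1_{S\setminus B}\mu$ is totally singular.
\end{proof}

\section{The dual space of \texorpdfstring{$A(\cH)$}{A(H)}}\label{S:dual}

We begin with the Banach space dual of $M_n(A(\cH))$. The case $n=1$ is already the
isometric part of Theorem~\ref{T:main}. The first paragraph of the proof is Dixmier's
decomposition of a functional on the bounded operators \cite{Dixmier}.

\begin{thm}\label{T:level}
Each $\varphi\in M_n(A(\cH))^*$ can be written uniquely as $\varphi(F)=\omega(F)+\nu(F)$,
where $\omega$ is a weak-$*$ continuous functional on $M_n(\cM)$ and $\nu$ is a matrix of
totally singular measures. Moreover, $\|\varphi\|=\|\omega\|+\|\nu\|$.
\end{thm}

\begin{proof}
Extend $\varphi$ to a functional $\psi$ of the same norm on $B(\cH^n)$. On the compact
operators, $\psi$ agrees with $\psi_a=\tr(T\,\cdot)$ for some trace class operator $T$.
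So $\psi_s=\psi-\psi_a$ annihilates the compact operators. Let $P_k$ be finite rank
projections increasing to $I$, and let $X,Y$ be contractions. The contractions
$Z_k=P_kXP_k+P_k^\perp YP_k^\perp$ tend to $X$ weak-$*$ and differ from $Y$ by operators
of finite rank. Hence $\psi(Z_k)\to\psi_a(X)+\psi_s(Y)$, and so
\[
  \|\psi_a\|+\|\psi_s\|\le\|\varphi\| .
\]

Define a matrix of measures by $\mu(G)=\psi_s(U^*T_GU)$ for $G\in C(S,M_n)$. Then
$\|\mu\|\le\|\psi_s\|$, and Lemma~\ref{L:hardy} shows that $\mu(F)=\psi_s(M_F)$ for
$F\in M_n(A(\cH))$. Apply Corollary~\ref{C:decomp} to each entry to get $\mu=\mu_a+\nu$,
where the entries of $\mu_a$ are Henkin and those of $\nu$ are totally singular. These
two matrices are concentrated on disjoint sets, so $\|\mu\|=\|\mu_a\|+\|\nu\|$. The
functional $F\mapsto\psi_a(M_F)+\mu_a(F)$ has a weak-$*$ continuous extension $\omega$ to
$M_n(\cM)$. We have $\varphi=\omega+\nu$ on $M_n(A(\cH))$, and by \eqref{E:fejer},
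\[
  \|\varphi\|\le\|\omega\|+\|\nu\|\le\|\psi_a\|+\|\mu_a\|+\|\nu\|
  \le\|\psi_a\|+\|\psi_s\|\le\|\varphi\| .
\]

For uniqueness, suppose that $\omega+\nu=0$ on $M_n(A(\cH))$. Each entry of $\nu$ is then
both Henkin and totally singular. So $\nu=0$, and $\omega=0$ by \eqref{E:fejer}.
\end{proof}

In dual form, the theorem says that values in the ball and values on totally singular
measures can be prescribed independently, at no cost in norm.

\begin{cor}\label{C:net}
Let $F\in M_n(\cM)$ and let $G:S\to M_n$ be Borel, with $\|F\|\le r$ and
$\|G\|_\infty\le r$. Then there is a net $(F_\alpha)$ in $M_n(A(\cH))$ with
$\|F_\alpha\|\le r$ such that $F_\alpha\to F$ weak-$*$ and
$\int F_\alpha\,d\nu\to\int G\,d\nu$ for all $\nu\in\TS$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:level} and \eqref{E:borel}, the formula
$\omega+\nu\mapsto\omega(F)+\nu(G)$ defines an element of $M_n(A(\cH))^{**}$ of norm at
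most $r$. Apply Goldstine's theorem.
\end{proof}

As in \cite{DH}, dual spaces carry the operator space structure $M_m(X^*)=CB(X,M_m)$, and
$\cM_*\oplus_1\TS$ is a subspace of
$\cM^*\oplus_1C(S)^*=(\cM\oplus_\infty C(S))^*$; see \cite[1.2.20 and 1.4.13]{BL04}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The map is bijective by Theorem~\ref{T:level} with $n=1$. An element of
$M_m(\cM_*\oplus_1\TS)$ is a pair of maps $\omega:\cM\to M_m$ and $\nu:C(S)\to M_m$ with
entries in $\cM_*$ and $\TS$, respectively. Its norm is the supremum of
\[
  \|\omega^{(n)}(F)+\nu^{(n)}(G)\|
\]
over all $n$ and all $F$ and $G$ in the unit balls of $M_n(\cM)$ and $C(S,M_n)$. The norm
of its image in $M_m(A(\cH)^*)$ is the same supremum, restricted to those pairs with
$F\in M_n(A(\cH))$ and $G=F|_S$. The two suprema are equal, because for an arbitrary pair
the net of Corollary~\ref{C:net} satisfies
\[
  \omega^{(n)}(F_\alpha)+\nu^{(n)}(F_\alpha|_S)\to\omega^{(n)}(F)+\nu^{(n)}(G)
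  \quad\text{in }M_{nm}. \qedhere
\]
\end{proof}

\section{Pick and peak interpolation}\label{S:interp}

In this section $E\subset S$ is non-empty, compact and totally null. Every measure
concentrated on $E$ is totally singular. So if $G|_E$ is continuous, the net in
Corollary~\ref{C:net} satisfies $F_\alpha|_E\to G|_E$ weakly in $C(E,M_n)$. We combine
this with Mazur's theorem that a convex set has the same weak and norm closures.

\begin{thm}\label{T:pick}
For each finite $Z\subset\bB_d$, the restriction map
$R:A(\cH)\to\cM|_Z\oplus_\infty C(E)$ is a complete quotient map.
\end{thm}

\begin{proof}
A point of the open unit ball of $M_n(\cM|_Z\oplus_\infty C(E))$ has the form $(F|_Z,g)$
with $\|F\|<1$ and $\|g\|_\infty<1$. Extend $g$ by zero to $S$. By Corollary~\ref{C:net},
this point lies in the weak closure, hence in the norm closure, of the image under
$R^{(n)}$ of the unit ball of $M_n(A(\cH))$. Since $R^{(n)}$ is contractive, the usual
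geometric series argument shows that it maps the open unit ball onto the open unit ball.
\end{proof}

When $\cH$ has the Pick property, the norm of $\cM|_Z$ is computed by Pick matrices, and
Theorem~\ref{T:pick} gives \cite[Theorem 1.5]{DH}.

For sharp peak interpolation, Davidson and Hartz use that $M$-ideals are proximinal (see
\cite[Chapter II]{HWW}). The first half of the next proof is the successive approximation
behind that fact, carried out directly. The second half follows
\cite[Theorem 8.1]{DH}.

\begin{thm}\label{T:peak}
Let $g\in C(E,M_n)$ with $\|g\|_\infty=1$. Then there is $F\in M_n(A(\cH))$ with $F|_E=g$,
$\|F\|=1$ and $\|F(z)\|<1$ for $z\in\ol{\bB_d}\setminus E$.
\end{thm}

\begin{proof}
Let $\mathcal B$ be the closed unit ball of $M_n(A(\cH))$. Suppose that $F\in\mathcal B$
and $\|F|_E-g\|_\infty\le\delta$, where $\delta>0$. We claim that some $X\in\mathcal B$
satisfies
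\[
  \|X|_E-g\|_\infty\le\delta/2\quad\text{and}\quad\|X-F\|\le2\delta .
\]
Let $G=g$ on $E$ and $G=F$ on $S\setminus E$. Corollary~\ref{C:net} gives a net
$(X_\alpha)$ in $\mathcal B$ for the pair $(F,G)$, and a net $(Y_\beta)$ in
$\delta\mathcal B$ for the pair $(0,G-F|_S)$. If $\varphi=\omega+\nu$ is as in
Theorem~\ref{T:level}, then
\[
  \varphi(X_\alpha-Y_\beta)\to\omega(F)+\nu(G)-\nu(G-F)=\varphi(F).
\]
Thus $(F,g)$ is in the weak closure of the convex set
$\{(X-Y,X|_E):X\in\mathcal B,\ Y\in\delta\mathcal B\}$. A point of this set within norm
distance $\delta/2$ of $(F,g)$ proves the claim. Start from $F=0$ and apply the claim with
$\delta=1,\frac12,\frac14,\dots$. This gives a Cauchy sequence whose limit
$F\in\mathcal B$ satisfies $F|_E=g$.

It remains to get the strict inequality. Since $E$ is non-empty and $\cH$ is unitarily
invariant, every singleton in $S$ is totally null. Let $(h_k)_{k\ge1}$ be dense in the
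separable set $\{h\in A(\cH):\|h\|\le1,\ h|_E=1\}$, and put $h=\sum2^{-k}h_k$. For
$\zeta\in S\setminus E$, the first part of the proof applied to $E\cup\{\zeta\}$ shows that
this set contains a function vanishing at $\zeta$. So $|h_k(\zeta)|<1$ for some $k$, and
$|h(\zeta)|<1$. Surface measure represents evaluation at $0$, so it is Henkin and $E\ne S$.
Hence $|h|<1$ on $\bB_d$ by the maximum principle. The function $hF$ has all the required
properties.
\end{proof}

\section{Interpolation sets}\label{S:converse}

We finish with the converse implications, following \cite{DH}. Their proof that (I)
implies (TN) adapts an argument of Varopoulos \cite[Theorem 10.2.2]{Rudin08} by means of
completely bounded homomorphisms. We return instead to Varopoulos's averaging, which works
for multipliers thanks to Bessel's inequality.

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
By Theorems~\ref{T:pick} and \ref{T:peak}, (TN) implies the matrix versions of (PPI) and
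(PI). Clearly (PI) implies (P) and (I).

For the converses, let $\mu$ be Henkin. Then $\lambda=1_E|\mu|$ is Henkin by
Proposition~\ref{P:band}. To show that $\lambda(E)=0$, it is enough to find a bounded
sequence $(f_k)$ in $A(\cH)$ that tends to zero on a dense subset of $\bB_d$, hence
weak-$*$, and satisfies $\int f_k\,d\lambda\to\lambda(E)$. Under (P), take $f_k=h^k$. Under
(PPI), take $f_k$ of norm at most $2$ that equals $1$ on $E$ and vanishes at the first $k$
terms of a dense sequence in $\bB_d$.

Finally assume (I), and that some non-empty set is totally null. By the open mapping
theorem, there is $C$ such that each $g\in C(E)$ has an extension of norm at most
$C\|g\|_\infty$. Let $0<\ep<1$. Singletons are totally null, so Theorem~\ref{T:peak} gives
a function of norm one peaking at any given point of $E$. A high power of it has modulus at
most $\ep$ on $(1-\ep)\ol{\bB_d}$. By compactness and the regularity of $\lambda$, there are
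such powers $h_1,\dots,h_m$ and disjoint compact sets $E_1,\dots,E_m\subset E$ with
$|1-h_i|<\ep$ on $E_i$ and $\lambda(E\setminus\bigcup E_i)<\ep$.

For $s\in\{-1,1\}^m$, use Tietze's theorem and (I) to choose $u_s\in A(\cH)$ with
$\|u_s\|\le C$ and $u_s=s_i$ on $E_i$ for each $i$. Put $g_i=2^{-m}\sum_ss_iu_s$, so that
$g_i=\delta_{ij}$ on $E_j$. The coordinates $s_i$ are orthonormal on $\{-1,1\}^m$. Hence
Bessel's inequality gives, for $x,y\in\cH$ and $z\in\bB_d$,
\[
  \sum_i\|M_{g_i}x\|^2\le C^2\|x\|^2,\qquad
  \sum_i\|M_{g_i}^*y\|^2\le C^2\|y\|^2,\qquad
  \sum_i|g_i(z)|^2\le C^2 .
\]
Let $f=\sum_ih_ig_i^2$. Since
$\langle M_fx,y\rangle=\sum_i\langle M_{h_i}M_{g_i}x,M_{g_i}^*y\rangle$, we have
$\|f\|\le C^2$. Also $|f|\le C^2\ep$ on $(1-\ep)\ol{\bB_d}$, and $|1-f|<\ep$ on
$\bigcup E_i$, so
\[
  \Big|\lambda(E)-\int f\,d\lambda\Big|\le\ep\lambda(E)+(1+C^2)\ep .
\]
Letting $\ep\to0$ gives the required sequence.
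\end{proof}

\end{document}
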